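# A short proof of the global and local Marčenko–Pastur laws for sparse random biregular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumitriu and Johnson proved that the spectrum of a sparse random biregular bipartite graph follows the Marčenko–Pastur law, both globally and on short intervals. We deduce both theorems from one estimate with a short, self-contained proof. It uses one switching, a first-order recursion for spherical means of the resolvent, and the two rational functions $(1\pm x^N)/(1+x^{2N})$. It also removes a hypothesis from the local law and improves its scale and probability bound.

## 1. Introduction

Let $G$ be uniformly distributed over the simple bipartite graphs with vertex classes $L$ and $R$, of sizes $m$ and $n$, in which vertices of $L$ have degree $d_L$ and vertices of $R$ have degree $d_R\ge d_L$. Thus $md_L=nd_R$. Write $d=d_R$, and assume throughout that, as $n\to\infty$,

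$$
d\to\infty,\qquad d=o(n^\epsilon)\ \text{ for every }\epsilon>0,\qquad d_R/d_L\to y\in[1,\infty). \tag{H}
$$

The graphs for different $n$ may have any joint distribution. Let $A=\begin{pmatrix}0&X\\X^T&0\end{pmatrix}$ be the adjacency matrix, where $X$ is $m\times n$. The empirical spectral distribution (ESD) of a symmetric matrix is the uniform measure on its eigenvalues, counted with multiplicity.

For $0<\theta\le1$, let $\sigma_\theta$ be the measure on $\mathbb R$ with density

$$
\rho_\theta(x)=\frac{1}{2\pi\theta^2|x|}\sqrt{\Big[\big((1+\theta)^2-x^2\big)\big(x^2-(1-\theta)^2\big)\Big]_+}.
$$

Its image under $x\mapsto x^2$ is the Marčenko–Pastur law with ratio $\theta^2$. Put

$$
\theta_*=y^{-1/2},\qquad \mu=\frac{2}{1+y}\,\sigma_{\theta_*}+\frac{y-1}{y+1}\,\delta_0 .
$$

Dumitriu and Johnson proved the following two theorems.

**Theorem A** (global law; [DJ, Theorem 1 and Corollary 2]). *Almost surely, the ESD of $X^TX/d$ converges weakly to the Marčenko–Pastur law with ratio $1/y$, and the ESD of $A/\sqrt d$ converges weakly to $\mu$.*

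**Theorem B** (local law; [DJ, Theorem 3]). *Assume also that $d=\exp(o(\sqrt{\log n}))$. Let $\mu_n$ be the ESD of $A/\sqrt{d-1}$, and put*

$$
\alpha_n=\min\Big(\frac{\log n}{9(\log d)^2},\,d\Big),\qquad \eta_n=e^{1/(2\alpha_n)}-e^{-1/(2\alpha_n)}.
$$

*For each $\epsilon>0$ there is a constant $C_\epsilon$ such that the following holds for each $\delta>0$ and all large $n$. If an interval $I$ avoids $[-\epsilon,\epsilon]$ and $|I|\ge\max\big(2\eta_n,\ \eta_n/(-\delta\log\delta)\big)$, then with probability $1-o(1/n)$,*

$$
|\mu_n(I)-\mu(I)|<\delta C_\epsilon|I|.
$$

### The result

Set

$$
q=d-1,\qquad M=A/\sqrt q,\qquad \theta=\sqrt{(d_L-1)/q},
$$

so that $\theta\le1$ and $\theta\to\theta_*$. Let $\nu_G$ be the uniform measure on the $2n$ numbers $\pm\lambda_i$, where $\lambda_1,\dots,\lambda_n$ are the singular values of $X/\sqrt q$. The spectrum of $M$ consists of these numbers and $m-n$ further zeros, so

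$$
\mu_n=\frac{2n}{m+n}\,\nu_G+\frac{m-n}{m+n}\,\delta_0. \tag{1}
$$

**Main Theorem.** *Assume (H). There is a constant $C=C(y)$ such that for all large $n$, with probability at least $1-e^{-\sqrt n}$, every bounded interval $I$ satisfies*

$$
|\nu_G(I)-\sigma_\theta(I)|\le C\Big(\frac{|I|}{d}+\frac{\log d}{\log n}\Big). \tag{2}
$$

Theorems A and B follow in a few lines (Section 6). Theorem B is also strengthened in three ways:

- Its extra hypothesis on $d$ is not needed.
- It holds on intervals of any length much larger than $\log d/\log n$.
- It holds for all these intervals simultaneously, with failure probability at most $e^{-\sqrt n}$.

### Previous proofs, and what is new

Dumitriu and Johnson, following Dumitriu and Pal [DP], prove Theorem A by moments and Theorem B by a separate resolvent argument. Theirs is the only proof I know that covers the full range of degrees in both theorems.

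For larger degrees there are other local laws. Tran [Tr] treats $d\gg\log n$ by comparison with independent edges, using a concentration inequality and a known convergence rate for matrices with independent entries. Yang [Ya] reaches the optimal scale, far below ours, for degrees $d\gg\log^4 n$, by a much longer resampling argument. Neither result covers slowly growing degrees.

The shortest route I know to results of this type uses non-backtracking walks and orthogonal polynomials. It was developed by Li and Solé [LS], who also treat biregular graphs, and by Sodin [So]. See [GLL] for a recent treatment of regular graphs of growing degree. Using orthogonal polynomials, Geisinger [Ge] proved the analogue of (2) for random regular graphs, with probability $1-o(1)$.

The contribution of this paper is a simpler proof. It handles the global and local laws together, and it replaces each technical component of the earlier proofs by a direct calculation.

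| Task | Dumitriu–Johnson | Polynomial method | This paper |
|---|---|---|---|
| Show that most balls are trees | McKay's subgraph estimates, then a variance computed by classifying overlapping cycles | Separate estimates of cycle counts | One switching and a union bound over disjoint cycles |
| Analyze a vertex whose ball is a tree | Narayana numbers for Theorem A; continued fractions, Chebyshev polynomials and block inversion for Theorem B | The tree's spectral measure and its orthogonal polynomials | One first-order recursion |
| Pass to intervals | A lemma of Tao and Vu [TV] | Chebyshev–Markov–Stieltjes inequalities, Gaussian quadrature and bounds on Christoffel numbers | Partial fractions of two explicit functions |

No result about random graphs or random matrices is quoted below. The most advanced facts used are the spectral theorem for symmetric matrices and the Poisson formula for bounded harmonic functions.

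Several of the underlying ideas are classical. Comparison with a tree and the use of switchings go back to McKay [M1, M2]. The union bound over disjoint families is that of Erdős and Tetali [ET]. The spectrum of the biregular tree was found by Godsil and Mohar [GM]. Excluding the growing solution of a recurrence by an $\ell^2$ bound is the idea behind Weyl's limit-point theory. Rational approximations of an indicator with poles on a circle are used to count eigenvalues numerically [DPS]; here we use a one-sided pair.

**Notation.** We take $n$ large, and implied constants depend only on $y$. The Stieltjes transform of a measure $\nu$ is $S_\nu(z)=\int(x-z)^{-1}\,d\nu(x)$.

## 2. Most balls are trees

Put

$$
k=\Big\lfloor\frac{\log n}{16\log(2d)}\Big\rfloor .
$$

Then $(2d)^{4k}\le n^{1/4}$. By (H), $k\to\infty$ and $1/k=O(\log d/\log n)$. Call a vertex *good* if its ball of radius $2k$ induces a tree, and *bad* otherwise.

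**Lemma 1.** *With probability at least $1-e^{-\sqrt n}$, at most $n^{3/4}$ vertices are bad.*

*Proof.* Let $p=2d_L/n$. We first show that every set $H$ of at most $nd/4$ possible edges satisfies

$$
\mathbf P(H\subseteq G)\le p^{|H|}. \tag{3}
$$

Fix $uv\in H$ with $u\in L$. In a biregular graph containing $H$, choose an edge $u'v'\notin H$ with $u'\in L$, $u'\not\sim v$ and $v'\not\sim u$. There are at least $nd-|H|-2d_Ld\ge nd/2$ choices. Replacing $uv,u'v'$ by $uv',u'v$ gives a simple biregular graph containing $H\setminus\{uv\}$. Each resulting graph arises in at most $d_Ld$ ways, because in it $v'$ is a neighbor of $u$ and $u'$ is a neighbor of $v$. Hence $\mathbf P(H\subseteq G)\le p\,\mathbf P(H\setminus\{uv\}\subseteq G)$, and (3) follows by induction.

Call a cycle *short* if its length is at most $4k$. Since $mnp^2=4d_Ld\le(2d)^2$, the sum of $p^{|Z|}$ over the short cycles $Z$ of $K_{m,n}$ is at most

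$$
\sum_{j=2}^{2k}\frac{(mnp^2)^j}{2j}\le(2d)^{4k}\le n^{1/4}.
$$

Let $T=\lceil\sqrt n\rceil$, and note that $4kT\le nd/4$. By (3), the probability that $G$ contains $T$ vertex-disjoint short cycles is at most

$$
\frac{n^{T/4}}{T!}\le\Big(\frac{en^{1/4}}{T}\Big)^T\le e^{-\sqrt n}.
$$

Suppose $G$ contains no such family. Take a maximal set of bad vertices at pairwise distance greater than $4k$. Their balls of radius $2k$ are disjoint. Each ball contains a short cycle, formed by a breadth-first search tree and one further edge. So the set has at most $T-1<\sqrt n$ members. Every bad vertex is within distance $4k$ of a member, so there are at most $\sqrt n\,(2d)^{4k}\le n^{3/4}$ bad vertices. ∎

The rest of the proof of the Main Theorem is deterministic.

## 3. The resolvent at a good vertex

Fix $z$ with $h=\operatorname{Im}z>0$. We first record the standard equations for the limit law.

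**Lemma 2.** *The measure $\sigma_\theta$ is a probability measure, and $\rho_\theta\le1/(\pi\theta)$. Let $s=S_{\sigma_\theta}(z)$. Then $|s|\le1/\theta$, and there is a number $t$ such that*

$$
-\frac1s=z+t,\qquad -\frac1t=z+\theta^2s,\qquad |\theta st|^{-2}\ge1+h. \tag{4}
$$

*Proof.* We construct $s$ first and identify it afterwards. The number $\zeta=z-(1-\theta^2)/z$ has positive imaginary part. The two roots of

$$
\theta^2s+1/s=-\zeta \tag{5}
$$

have product $\theta^{-2}$, and each satisfies $(|s|^{-2}-\theta^2)\operatorname{Im}s=\operatorname{Im}\zeta>0$. So exactly one root $s$ has $|s|<1/\theta$. This root is analytic in $z$ and has $\operatorname{Im}s>0$.

Equation (5) says that $(z+1/s)(z+\theta^2s)=1$. Thus $t=-1/(z+\theta^2s)$ satisfies both equations in (4). Taking imaginary parts in them gives

$$
\operatorname{Im}s\ge|s|^2\operatorname{Im}t=|st|^2(h+\theta^2\operatorname{Im}s).
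$$

Since $\theta^2\operatorname{Im}s\le1$, the inequality in (4) follows.

As $z$ tends to a real $x\ne0$, the quadratic formula gives

$$
\operatorname{Im}s\to\frac{\sqrt{[4\theta^2-\zeta(x)^2]_+}}{2\theta^2}=\pi\rho_\theta(x)\le\frac1\theta .
$$

The bounded harmonic function $\operatorname{Im}s$ is the Poisson integral of its boundary values, so $\operatorname{Im}s=\operatorname{Im}S_{\sigma_\theta}$. Also $|t|\le1/h$, so $zs\to-1$ as $z\to i\infty$. Therefore $s=S_{\sigma_\theta}$, and $\sigma_\theta$ has mass one. ∎

Let $\nu_v$ be the spectral measure of $M$ at the vertex $v$. This is the probability measure with $S_{\nu_v}(z)=((M-z)^{-1})_{vv}$.

**Lemma 3.** *Let $v\in R$ be good, and put $\gamma=1/q+16/(kh)^2$. If $\gamma\le\theta/2$, then*

$$
|S_{\nu_v}(z)-S_{\sigma_\theta}(z)|\le6\gamma/\theta^2 .
$$

*Proof.* Let $f=(M-z)^{-1}e_v$. Let $V_j$ be the set of vertices at distance $j$ from $v$, and let $a_j$ be the mean of $f$ on $V_j$. Put $c_j=q$ for even $j$ and $c_j=\theta^2q$ for odd $j$.

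For $1\le j<2k$, each vertex of $V_j$ has one parent and $c_j$ children. The root has $q+1$ children. Averaging the equation $Af=\sqrt q\,(zf+e_v)$ over each $V_j$ therefore gives

$$
(q+1)a_1=\sqrt q\,(za_0+1),\qquad a_{j-1}+c_ja_{j+1}=\sqrt q\,za_j\quad(1\le j<2k).
$$

Set $g_j=\sqrt{c_0\cdots c_{j-1}}\;a_j$, so that $g_0=S_{\nu_v}(z)$. The equations become

$$
(1+1/q)\,g_1=zg_0+1 \tag{6}
$$

and, for $0\le j\le k-2$,

$$
g_{2j}+\theta g_{2j+2}=zg_{2j+1},\qquad \theta g_{2j+1}+g_{2j+3}=zg_{2j+2}. \tag{7}
$$

Since $c_0\cdots c_{j-1}\le|V_j|$, the Cauchy–Schwarz inequality gives

$$
\sum_{j<2k}|g_j|^2\le\|f\|^2=\int\frac{d\nu_v(x)}{|x-z|^2}=\frac{\operatorname{Im}g_0}{h}. \tag{8}
$$

Now put $E_j=g_{2j+1}+tg_{2j}$. By (7) and (4), $E_{j+1}=-g_{2j+2}/s-\theta g_{2j+1}$. Using (7) and (4) once more,

$$
\theta sE_{j+1}=-\theta g_{2j+2}-\theta^2sg_{2j+1}=g_{2j}-(z+\theta^2s)g_{2j+1}=E_j/t .
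$$

So $E_j=\theta st\,E_{j+1}$, and hence $|E_j|^2\ge(1+h)^j|E_0|^2$ for $j<k$. This growth is compatible with (8) only if $E_0$ is small. Indeed, since $|s|$ and $|st|$ are at most $1/\theta$,

$$
\frac{(1+h)^k-1}{h}\,|sE_0|^2\le\sum_{j<k}|sE_j|^2\le\frac{2}{\theta^2}\cdot\frac{|g_0|}{h}.
$$

We have $(1+h)^k-1\ge\binom k4h^4\ge(kh/4)^4$, and so

$$
|sE_0|\le\frac{16}{(kh)^2}\cdot\frac{\sqrt{2|g_0|}}{\theta}.
$$

Finally, substitute $g_1=E_0-tg_0$ in (6) and multiply by $s$. This gives

$$
g_0-s=\frac{st}{q}\,g_0-\Big(1+\frac1q\Big)sE_0 .
$$

Using $2\sqrt{2|g_0|}\le2+|g_0|$, then $|g_0|\le1/\theta+|g_0-s|$ and $\gamma\le\theta/2$, we obtain

$$
|g_0-s|\le\frac\gamma\theta\,(2+|g_0|)\le\frac{3\gamma}{\theta^2}+\frac12|g_0-s|.
$$

Rearranging proves the lemma. ∎

## 4. From Stieltjes transforms to intervals

**Lemma 4.** *Let $\nu$ and $\sigma$ be probability measures on $\mathbb R$, where $\sigma$ has density at most $B$. Let $I$ be an interval with center $x_0$ and length $2\ell>0$. For even $N\ge2$, put $z_j=x_0+\ell e^{i\pi(2j-1)/(2N)}$. Then*

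$$
|\nu(I)-\sigma(I)|\le\frac\ell N\Big(12B+2\sum_{j=1}^N|S_\nu(z_j)-S_\sigma(z_j)|\Big).
$$

*Proof.* The statement is invariant under translation and scaling, so assume $x_0=0$ and $\ell=1$. Let

$$
\phi_\pm(x)=\frac{1\pm x^N}{1+x^{2N}} .
$$

Then $\phi_-\le\mathbf 1_{(-1,1)}\le\mathbf 1_{[-1,1]}\le\phi_+$, and so

$$
|\nu(I)-\sigma(I)|\le\int(\phi_+-\phi_-)\,d\sigma+\max_\pm\Big|\int\phi_\pm\,d(\nu-\sigma)\Big| .
$$

The first term is at most $4B\int_0^\infty\min(x^N,x^{-N})\,dx\le12B/N$.

The poles of $\phi_\pm$ are the $2N$ solutions of $\xi^{2N}=-1$, namely the $z_j$ and their conjugates. They are simple, and each residue $(1\pm\xi^N)/(2N\xi^{2N-1})$ has modulus at most $1/N$. Integrating the partial fraction expansion of $\phi_\pm$ bounds the second term by $\frac2N\sum_j|S_\nu(z_j)-S_\sigma(z_j)|$. ∎

## 5. Proof of the Main Theorem

Let $v\in R$ be good, and put $K=8/\theta$. Let $I$ be an interval of length $2\ell$, and suppose first that $\ell\ge2K/k$. Choose a power of two $N\ge2$ with $K\le k\ell/N<2K$. For $j\le N/2$, the points of Lemma 4 satisfy

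$$
\operatorname{Im}z_{N+1-j}=\operatorname{Im}z_j=\ell\sin\frac{\pi(2j-1)}{2N}\ge\frac{\ell j}{N}\ge\frac{Kj}{k}.
$$

At these two points $\gamma\le1/q+\theta^2/(4j^2)\le\theta/2$, so Lemma 3 applies. Lemma 4 now gives

$$
|\nu_v(I)-\sigma_\theta(I)|=O\bigg(\frac\ell N\Big(1+\sum_{j=1}^{N/2}\Big(\frac1q+\frac1{j^2}\Big)\Big)\bigg)=O\Big(\frac{|I|}{d}+\frac1k\Big). \tag{9}
$$

Any shorter interval lies inside one of length $4K/k$. That interval has $\sigma_\theta$-measure $O(1/k)$, and hence $\nu_v$-measure $O(1/k)$ by (9). So the final bound in (9) holds for all bounded intervals.

Next, $\nu_G=\frac1n\sum_{v\in R}\nu_v$. Indeed, both measures are finitely supported, have vanishing odd moments, and have $2j$-th moment $\frac1n\operatorname{tr}\big((X^TX/q)^j\big)$.

Average over $v\in R$, using (9) at good vertices and the trivial bound $1$ at bad ones. On the event of Lemma 1, the bad vertices contribute at most $n^{-1/4}\le1/k$. Since $1/k=O(\log d/\log n)$, this proves (2). ∎

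## 6. The theorems of Dumitriu and Johnson

**Proof of Theorem A.** The series $\sum_ne^{-\sqrt n}$ converges. By the Borel–Cantelli lemma, almost surely (2) holds for all large $n$, whatever the joint distribution of the graphs. By bounded convergence, $\sigma_\theta(I)\to\sigma_{\theta_*}(I)$ for every bounded interval $I$. So almost surely $\nu_G(I)\to\sigma_{\theta_*}(I)$ for all such $I$, and therefore $\nu_G\to\sigma_{\theta_*}$ weakly.

The ESD of $X^TX/d$ is the image of $\nu_G$ under $x\mapsto(q/d)x^2$, and $q/d\to1$. This gives the first assertion. The second follows from (1), since $m/n\to y$. ∎

**Proof of Theorem B, assuming only (H).** The density $\rho_\theta(x)$ is jointly continuous in $(\theta,x)$ for $x\neq0$, and it vanishes for $|x|\ge2$. Hence

$$
\kappa_n:=\sup_{|x|\ge\epsilon}\Big|\frac{2n}{m+n}\rho_\theta(x)-\frac2{1+y}\rho_{\theta_*}(x)\Big|\longrightarrow0 .
$$

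Also $\eta_n\ge1/\alpha_n\ge9(\log d)^2/\log n$. By (1) and (2), with probability at least $1-e^{-\sqrt n}$, every interval $I$ avoiding $[-\epsilon,\epsilon]$ satisfies

$$
|\mu_n(I)-\mu(I)|\le\Big(\kappa_n+\frac Cd\Big)|I|+\frac{C\log d}{\log n}\le\Big(\kappa_n+\frac Cd\Big)|I|+\frac{C\eta_n}{\log d}. \tag{10}
$$

The right side is $o(|I|)$ uniformly over $|I|\ge2\eta_n$. It is therefore less than $\delta|I|$ for all large $n$, which proves the theorem with $C_\epsilon=1$. ∎

The first inequality in (10) gives the same conclusion with $2\eta_n$ replaced by any sequence much larger than $\log d/\log n$.

**Remark on $\delta$.** In Theorem B, as in the proof in [DJ], $\delta$ is fixed before $n$ is taken large. Our proof also allows $\delta$ to depend on $n$. If $\max(\kappa_n,1/d)\le\delta<1$ and $|I|\ge\eta_n/(-\delta\log\delta)$, then $\eta_n/\log d\le\delta|I|$, so (10) is at most $(2C+1)\delta|I|$.

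Some lower bound on $\delta$ in terms of $n$ is necessary. Otherwise, letting $\delta\to0$ with $n$ fixed would force $\mu_n((x,\infty))=\mu((x,\infty))$ for $x>\epsilon$. This is impossible when the right side is irrational.
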